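\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\et{\text{\rm \'et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Shaf}{Shaf}
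\DeclareMathOperator{\Gr}{Gr}

\title[Arithmetic finiteness of prime Fano threefolds of genus 7]
{A short proof of the arithmetic Torelli theorem and the Shafarevich
conjecture for prime Fano threefolds of genus 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito, Kanemitsu, Takamatsu and Tanaka proved an arithmetic Torelli theorem for
prime Fano threefolds of genus $7$, and deduced the cohomological Shafarevich
conjecture for them. We give a short proof of both statements in full
generality. In place of relative spinor embeddings and Brauer classes, we use
an eigenvector argument to show that the two moduli stacks involved are the
same quotient stack. In place of derived categories, we use the vanishing of
the fourth Chern class of a vector bundle of rank $3$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Faltings (\cite{Fal}), a finitely generated field of
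characteristic $0$ carries only finitely many abelian varieties with given
dimension and given locus of bad reduction. Javanpeykar--Loughran (\cite{JL})
and Licht (\cite{Licht}) established statements of the same kind for several
families of Fano threefolds. Prime Fano threefolds of genus $7$ were treated by
Ito--Kanemitsu--Takamatsu--Tanaka (\cite{IKTT}). Their starting point is
Mukai's description of these threefolds as linear sections of the spinor
tenfold, whose orthogonal linear sections are curves of genus $7$
(\cite{Muk89}, \cite{Muk95}, \cite{Muk01}).

The purpose of this paper is to give a simpler proof of the main result of
\cite{IKTT}, which has two parts:
\begin{itemize}
\item (Arithmetic Torelli theorem) \ Passing to the orthogonal curve is an open
immersion of moduli stacks over $\Q$, and it turns intermediate Jacobians into
Jacobians (see Theorem \ref{thm:introTorelli}).
\item (Shafarevich conjecture) \ Only finitely many prime Fano threefolds of
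genus $7$ have unramified third cohomology (see Theorem \ref{thm:introShaf}).
\end{itemize}
The further results of \cite{IKTT}, on criteria for good reduction and on Mukai
varieties of higher dimension, are not considered here.

\subsection{The arithmetic Torelli theorem}

A \emph{prime Fano threefold of genus $7$} over a field $k$ is a smooth
projective threefold $X$ such that $-K_X$ is ample, generates
$\Pic(X_{\overline k})$, and satisfies $(-K_X)^3=12$. We write $\cF$ for the
moduli stack of these threefolds over $\Q$, and $\cM_7$ for that of smooth
projective curves of genus $7$. Let $\cM_7^{\circ}\subset\cM_7$ be the open
substack of curves without $g^1_4$, that is, curves which geometrically have no
line bundle of degree $4$ with two independent sections.

\begin{thm}[{\cite[Theorem 1.1]{IKTT}}; see Theorems \ref{thm:stack} and
\ref{thm:Torelli}]
\label{thm:introTorelli}
\hfill
\begin{enumerate}
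\item There is an open immersion $\Gamma\colon\cF\hookrightarrow\cM_7$ of
stacks over $\Q$ with image $\cM_7^{\circ}$.
\item Let $k$ be a field of characteristic $0$, and $X\in\cF(k)$. The
principally polarized Jacobian of $\Gamma(X)$ is isomorphic over $k$ to the
intermediate Jacobian $(\Ab^2_{X/k},\Theta_X)$.
\end{enumerate}
\end{thm}

\subsection{The cohomological Shafarevich conjecture}

Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $K$
has characteristic $0$. Consider the prime Fano threefolds $X$ of genus $7$
over $K$ such that, for each prime ideal $\p\subset R$ of height $1$, there is
a prime number $\ell\notin\p$ for which $H^3_{\et}(X_{\overline K},\Q_\ell)$ is
unramified at $\p$. We denote the set of their $K$-isomorphism classes by
$\Shaf(K,R)$.

\begin{thm}[{\cite[Theorem 1.3]{IKTT}}; see Subsection \ref{subsection:Shaf}]
\label{thm:introShaf}
The set $\Shaf(K,R)$ is finite.
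\end{thm}

By smooth proper base change, $\Shaf(K,R)$ contains every $X$ with good
reduction at all primes of height $1$. So the ordinary Shafarevich conjecture
is a special case.

\subsection{Comparison with earlier proofs}

The only earlier proof of these two theorems that we know is the one in
\cite{IKTT}. We replace both of its main steps.

To define $\Gamma$ and its inverse, \cite{IKTT} follows \cite{Kuz22} and builds
a relative spinor tenfold around an arbitrary family of threefolds or curves.
This requires cohomology vanishing for the square of the ideal sheaf, the
triviality of a Brauer class, and a relative form of projective self-duality.
We work instead with one fixed spinor tenfold. Its transverse linear sections
are parametrized by an open subset $\Omega\subset\Gr(9,16)$, on which
$G=\mathrm{PSO}_{10}$ acts. Linear algebra shows that the two evident morphisms
\[
\cF\longleftarrow[\Omega/G]\longrightarrow\cM_7
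\]
are monomorphisms. As all three stacks are smooth of dimension $18$, they are
open immersions.

To compare $X$ with $C=\Gamma(X)$, \cite{IKTT} uses a bundle $\cE$ of rank $2$
on $X\times C$, the semiorthogonal decomposition of $D^{\mathrm b}(X)$ that it
defines (\cite{Kuz05}, \cite{Kuz06}), and a theorem of Kuznetsov--Prokhorov
which passes from such a decomposition to the intermediate Jacobian
(\cite[Proposition 8.4]{KP}). Over $\C$ there is another route, through a
birational link centered at a conic (\cite[Section 8]{Muk01},
\cite[Section 6]{IM}). We use the same bundle $\cE$, but only its Chern
classes. For very general $C$, the map $H^1(C)\to H^3(X)$ given by $c_2(\cE)$
must multiply the intersection form by an integer. A single intersection number
shows that this integer is $-1$, and the conclusion extends to all $C$ because
$\Omega$ is connected.

\begin{rem}
Several ingredients come from earlier work. The quotient of the Grassmannian as
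a birational model of $\cM_7$, and the idea of recovering the spinor embedding
from the quadrics through a linear section, are due to Mukai (\cite{Muk95}). In
particular, Proposition \ref{prop:extension} is a version over Artinian rings
of his uniqueness theorem. Lemma \ref{lem:duality} is due to
Iliev--Markushevich (\cite{IM}). The sequence \eqref{eq:E} and the formulas of
Lemma \ref{lem:eta} are in \cite[Section 3]{Kuz05}, where $\eta^2=14$ is noted
as a consequence of Riemann--Roch. The use of $c_2(\cE)$ as a correspondence is
taken from \cite{KP} and \cite{IKTT}. We prove all of these statements directly
in the form that we need.

The only results on genus $7$ that we quote are Mukai's two linear section
theorems over $\C$ (Theorem \ref{thm:Mukai}), on which \cite{IKTT} also relies.
They serve only to determine the images of the two open immersions.
\end{rem}

\subsection*{Organization of this paper}

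Section \ref{section:Jacobians} states the general results on abelian varieties
that we use. Section \ref{section:sections} treats linear sections of the
spinor tenfold and proves Theorem \ref{thm:introTorelli} (1). Section
\ref{section:correspondence} studies the correspondence $c_2(\cE)$ and proves
Theorem \ref{thm:introTorelli} (2) and Theorem \ref{thm:introShaf}.

\subsection*{Notations and terminology}

We write $\P(A)$ for the space of lines in $A$, and $\Gr(r,A)$ for the
Grassmannian of $r$-dimensional subspaces. A point of $\P(A)$ and a vector
representing it are denoted by the same letter. Pull-backs of bundles and of
cohomology classes are suppressed from the notation. Computations with Chern
classes take place in rational cohomology, and classes of top degree are
identified with numbers.

\section{Jacobians and intermediate Jacobians}
\label{section:Jacobians}

\subsection{Algebraic representatives}

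We recall the object that appears in Theorem \ref{thm:introTorelli} (2). It
plays no role in our proof of Theorem \ref{thm:introShaf}. Let
$\mathrm{A}^2\subset\CH^2$ denote the subgroup of algebraically trivial
classes.

\begin{thm}[{\cite{Murre}, \cite{ACMV17}, \cite{ACMV23}, \cite[Section 2]{BW}}]
\label{thm:Ab}
To a Fano threefold $X$ over a field $k$ of characteristic $0$ are attached a
principally polarized abelian variety $(\Ab^2_{X/k},\Theta_X)$ over $k$ and a
$\Gal(\overline k/k)$-equivariant homomorphism
$\psi\colon\mathrm{A}^2(X_{\overline k})\to\Ab^2_{X/k}(\overline k)$ with the
following properties.
\begin{enumerate}
\item For a smooth pointed variety $(T,t_0)$ over $\overline k$ and
$z\in\CH^2(X_{\overline k}\times T)$, the map $t\mapsto\psi(z_t-z_{t_0})$ is a
morphism. The homomorphism $\psi$ is universal for this property.
\item These data are compatible with extension of $k$. For $k=\C$ they are the
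intermediate Jacobian $J(X)$, its theta polarization, and the Abel--Jacobi map.
\end{enumerate}
\end{thm}

\subsection{Curves and abelian varieties}

We write $(J_C,\Theta_C)$ for the principally polarized Jacobian of a curve
$C$.

\begin{thm}
\label{thm:classical}
\hfill
\begin{enumerate}
\item A very general complex curve $C$ of given positive genus has
$\End(J_C)=\Z$, and hence $\NS(J_C)=\Z\Theta_C$ (\cite{Koizumi}).
\item A curve $C$ of genus at least $2$ over a perfect field $k$ is determined
up to $k$-isomorphism by $(J_C,\Theta_C)$
(\cite[Chapter VII, Corollary 12.2]{Milne}).
\item An abelian variety over a discretely valued field has good reduction if
its $\ell$-adic Tate module is unramified for one prime $\ell$ invertible in
the residue field (\cite[Section 7.4, Theorem 5]{BLR}).
\item Let $R$ be a smooth $\Z$-algebra which is a domain, with fraction field
$K$. Up to isomorphism, there are finitely many principally polarized abelian
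varieties of given dimension over $K$ with good reduction at every prime of
height $1$ of $R$ (\cite[Theorem 2]{Fal}; for the polarizations, see also
\cite[Chapter V, Theorem 18.1]{Milne}).
\end{enumerate}
\end{thm}

\section{Linear sections of the spinor tenfold and their moduli}
\label{section:sections}

The spaces and groups introduced in this section are defined over $\Q$. Points
and subspaces are taken over $\C$ unless another ring is specified.

\subsection{Spinor tenfolds}

Let $V$ be the split quadratic space of dimension $10$. Its maximal isotropic
subspaces form two families $\Sigma_+$ and $\Sigma_-$. Let
$\cU_\pm\subset V\otimes\cO$ be the tautological bundles, with fibers $U_x$.
There are embeddings $\Sigma_\pm\subset\P(S_\pm)$, where $S_+$ and $S_-$ are
the half-spin representations of $\Spin(V)$. These have dimension $16$ and are
dual to each other. The group
\[
G:=\Spin(V)/\mu_4=\SO(V)/\mu_2
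\]
has dimension $45$ and acts on $\Sigma_\pm\subset\P(S_\pm)$. We use the
following standard facts (see \cite[Sections 1 and 2]{Muk95} and \cite{Kuz18},
and \cite{Ram} for the Cohen--Macaulay property).

\begin{enumerate}
\item[(S1)] $\Sigma_\pm$ is smooth and arithmetically Cohen--Macaulay, of
dimension $10$ and degree $12$. Its Picard group is generated by $\cO(1)$, its
canonical bundle is $\cO(-8)$, and $\det\cU_\pm\simeq\cO(-2)$.
\item[(S2)] There is a $\Spin(V)$-equivariant symmetric bilinear map
$\gamma\colon S_\pm\times S_\pm\to V$ such that the ten components of
$\gamma(s,s)$ minimally generate the ideal of $\Sigma_\pm$. For
$x\in\Sigma_\pm$, the map $\gamma(x,-)$ has image $U_x$, and its kernel is the
affine tangent space $T_x\subset S_\pm$.
\item[(S3)] If $x,y$ lie in the same family and $\gamma(x,y)\neq0$, then
$\dim (U_x\cap U_y)=1$.
\item[(S4)] If $x\in\Sigma_\pm$ and $y\in\Sigma_\mp$, then
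$\dim(U_x\cap U_y)\in\{0,2,4\}$, and this dimension is $0$ exactly when
$\langle x,y\rangle\neq0$. Moreover
$\P(T_x^\perp)=\{y\in\Sigma_\mp\mid\dim(U_x\cap U_y)=4\}$.
\end{enumerate}

The pointwise statements can be read off from the model $V=W\oplus W^\vee$,
$S_+\oplus S_-=\bigwedge W$. Up to exchanging the families, every pair $(x,y)$
is conjugate to $(1,w_1\wedge\dots\wedge w_r)$ with $r=5-\dim(U_x\cap U_y)$. Up
to scalars, $\gamma(1,-)$ and $\langle1,-\rangle$ are the projections to
$\bigwedge^4W\simeq W^\vee=U_1$ and to $\bigwedge^5W$, and $T_1^\perp=W$.

\subsection{Basic properties of linear sections}

Let $A\subset S_\pm$ be a subspace of dimension $7$ or $9$, and put
$Y_A:=\Sigma_\pm\cap\P(A)$. We call $A$ \emph{transverse} if $A+T_y=S_\pm$ for
all $y\in Y_A$. Equivalently, $Y_A$ is smooth of dimension $\dim A-6$.

Suppose that $A$ is transverse. Then (S2) gives
\begin{equation}
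\label{eq:U}
U_y=\gamma(y,A)\qquad(y\in Y_A).
\end{equation}
By (S1), the linear equations of $\P(A)$ form a regular sequence in the
homogeneous coordinate ring of $\Sigma_\pm$. The quotient ring therefore has
the same graded Betti numbers and has depth at least $2$. Hence $Y_A$ is
connected, and restriction gives isomorphisms
\begin{equation}
\label{eq:sections}
A^\vee\simeq H^0(Y_A,\cO(1)),\qquad
V^\vee\simeq H^0(\P(A),\mathcal I_{Y_A}(2)).
\end{equation}
As $Y_A$ is reduced, the second isomorphism says that
\begin{equation}
\label{eq:kernel}
\gamma\colon\Sym^2A\to V\text{ is surjective, with kernel spanned by the $y^2$
for $y\in Y_A$.}
\end{equation}
If $\dim A=7$, adjunction shows that $Y_A$ is a curve of genus $7$ with
$\omega\simeq\cO(1)$. If $\dim A=9$, adjunction and the Lefschetz theorem show
that $Y_A$ is a prime Fano threefold of genus $7$ with $\omega\simeq\cO(-1)$,
$b_1=0$ and $b_2=1$.

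\begin{thm}[Mukai]
\label{thm:Mukai}
\hfill
\begin{enumerate}
\item Every complex prime Fano threefold of genus $7$ is isomorphic to $Y_A$
for some transverse $A\subset S_+$ of dimension $9$ (\cite{Muk89},
\cite[Theorem 1.1]{BKM}).
\item A complex curve of genus $7$ is isomorphic to $Y_A$ for some transverse
$A\subset S_-$ of dimension $7$ if and only if it has no $g^1_4$
(\cite[Main Theorem]{Muk95}).
\end{enumerate}
\end{thm}

For $A\in\Gr(9,S_+)$ we put $X_A:=Y_A\subset\Sigma_+$ and
$C_A:=Y_{A^\perp}\subset\Sigma_-$.

\begin{lem}
\label{lem:duality}
The subspace $A$ is transverse if and only if $A^\perp$ is. In this case
$\dim(U_x\cap U_y)=2$ for all $(x,y)\in X_A\times C_A$.
\end{lem}

\begin{proof}
Transversality of $A$ fails exactly when $A^\perp\cap T_x^\perp\neq0$ for some
$x\in X_A$. By (S4), this means that $\dim(U_x\cap U_y)=4$ for some
$(x,y)\in X_A\times C_A$. This condition is symmetric in $A$ and $A^\perp$. The
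dimension $0$ does not occur, since $\langle x,y\rangle=0$.
\end{proof}

Let $\Omega\subset\Gr(9,S_+)$ be the open subscheme of transverse subspaces. It
is non-empty by Bertini's theorem, so it is smooth and geometrically connected
of dimension $63$. The $X_A$ and the $C_A$ form smooth $G$-equivariant families
over $\Omega$. The following invariants are well known.

\begin{lem}
\label{lem:Chern}
Let $X=X_A$ with $A\in\Omega(\C)$, and let $h$ be the hyperplane class. Then
\[
c(\cU_+^\vee|_X)=1+2h+2h^2+\tfrac76h^3,\qquad b_3(X)=14,\qquad\chi(T_X)=-18.
\]
\end{lem}

\begin{proof}
Put $u_i:=c_i(\cU_+^\vee)$ on $\Sigma_+$, so that $u_1=2h$. A non-isotropic
vector gives a nowhere vanishing section of $V/\cU_+=\cU_+^\vee$, so $u_5=0$.
The relation $c(\cU_+)c(\cU_+^\vee)=1$ now gives in turn
\[
u_2=2h^2,\quad u_4=2h(u_3-h^3),\quad u_3^2=8h^3(u_3-h^3),\quad
0=u_4^2=4h^5(6u_3-7h^3).
\]
Since $[X]=h^7$, the first formula follows. By (S2) and transversality, the
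normal bundle of $X$ in $\P(A)$ is $\cU_+(2)$. Its total Chern class is
$1+8h+26h^2+\frac{257}{6}h^3$, and dividing $(1+h)^9$ by it gives
$c(T_X)=1+h+2h^2-\frac56h^3$. Thus $c_1^3=12$, $c_1c_2=24$ and $c_3=-10$. We
conclude that $b_3=4-c_3=14$ and, by Riemann--Roch, that
$\chi(T_X)=\frac12c_1^3-\frac{19}{24}c_1c_2+\frac12c_3=-18$.
\end{proof}

\subsection{Extension of isomorphisms}

The next lemma takes the place of Mukai's result that the ten quadrics satisfy
only one quadratic relation (\cite[Corollary 5.3]{Muk95}).

\begin{lem}
\label{lem:scalar}
Let $A\subset S_\pm$ be transverse. If $\tau\in\End(V_\C)$ preserves $U_y$ for
every $y\in Y_A$, then $\tau$ is a scalar.
\end{lem}

\begin{proof}
Let $x,y\in Y_A$. If $\gamma(x,y)\neq0$, this vector spans $U_x\cap U_y$ by
(S2) and (S3), so it is an eigenvector of $\tau$. Hence $Y_A\times Y_A$ is the
union of the closed sets $\{(\tau-\lambda)\gamma(x,y)=0\}$, where $\lambda$
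runs over the eigenvalues of $\tau$. By irreducibility, it equals one of them.
The vectors $\gamma(x,y)$ span $V_\C$ by \eqref{eq:sections} and
\eqref{eq:kernel}, so $\tau=\lambda$.
\end{proof}

\begin{prop}
\label{prop:extension}
Let $(B,\m)$ be an Artinian local $\C$-algebra with residue field $\C$. Let
$A,A'\subset S_\pm\otimes B$ be direct summands of the same rank, $7$ or $9$,
which are transverse modulo $\m$. Then every $B$-isomorphism
$f\colon Y_A\to Y_{A'}$ is the restriction of a unique $g\in G(B)$, and
$gA=A'$.
\end{prop}

\begin{proof}
We first carry the properties of $Y_A$ over to $B$. The scheme $Y_A$ is smooth
over $B$, so its $\C$-points lift to $B$-points. Since $A^\vee$ surjects onto
the sections of $\cO(1)$ on the closed fiber, cohomology and base change gives
$A^\vee\simeq H^0(Y_A,\cO(1))$. By Nakayama's lemma, \eqref{eq:U} holds for
points with values in any $B$-algebra, and $\gamma\colon\Sym^2A\to V_B$ is
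surjective. The kernel of $\gamma$ is then a direct summand. By Nakayama's
lemma again, it is spanned by the $y^2$ with $y\in Y_A(B)$. The same holds for
$A'$.

\emph{Existence.} As $\cO(1)\simeq\omega^{\pm1}$, the isomorphism $f$ is
induced by a linear isomorphism $A\to A'$, which we also call $f$. The map
$\Sym^2f$ matches the two kernels of $\gamma$. So there is $g\in\GL(V_B)$ with
\[
g\gamma(s,s')=\gamma(fs,fs')\qquad(s,s'\in A).
\]
By \eqref{eq:U} we have $gU_y=U_{f(y)}$. In other words, the action of $g$ on
$\Gr(5,V_B)$ restricts to $f$.

Let $g^*$ be the adjoint of $g$, and put $\tau:=g^*g$. Since $gU_y$ is
isotropic, we have $\tau U_y\subset U_y^\perp=U_y$ for all $y\in Y_A(B)$.
Suppose that $\tau$ is congruent to a scalar $\lambda$ modulo $\m^i$, which is
trivially true for $i=0$. Expand the class of $\tau-\lambda$ in
$\End(V_\C)\otimes\m^i/\m^{i+1}$ in a basis of $\m^i/\m^{i+1}$. Each
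coefficient preserves $U_y$ for all $y\in Y_A(\C)$, so it is a scalar by Lemma
\ref{lem:scalar}. By induction on $i$, the endomorphism $\tau$ is a scalar.

Units of $B$ are squares, so we may rescale $g$ to be orthogonal. It does not
exchange the two families, as it maps $Y_A$ to $Y_{A'}$. Hence
$g\in\SO(V)(B)$, and its image in $G(B)$ restricts to $f$. Taking linear spans
gives $gA=A'$.

\emph{Uniqueness.} Suppose that $g\in G(B)$ restricts to the identity of $Y_A$.
Lift it along the \'etale covering $\Spin(V)\to G$. The lift acts on
$A=H^0(Y_A,\cO(1))^\vee$ by a scalar, and hence on the quotient $V_B$ of
$\Sym^2A$ by a scalar. Thus $g=1$.
\end{proof}

\subsection{The dual construction on moduli stacks}

The stacks $\cF$ and $\cM_7$ are algebraic and locally of finite type over $\Q$
(for $\cF$, see \cite[Section 2]{JL}). The two equivariant families over
$\Omega$ are polarized by $\omega^{\mp1}$, so they descend and define morphisms
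\[
\pi_+\colon[\Omega/G]\to\cF,\quad A\mapsto X_A,\qquad\qquad
\pi_-\colon[\Omega/G]\to\cM_7,\quad A\mapsto C_A.
\]

\begin{thm}
\label{thm:stack}
The morphism $\pi_+$ is an isomorphism, and $\pi_-$ is an open immersion with
image $\cM_7^\circ$. Thus Theorem \ref{thm:introTorelli} (1) holds with
$\Gamma:=\pi_-\circ\pi_+^{-1}$.
\end{thm}

\begin{proof}
Consider the morphism of $\Q$-schemes of finite type
\[
G\times\Omega\to\Omega\times_{\cF}\Omega,\qquad(g,A)\mapsto(A,gA,g|_{X_A}).
\]
By Proposition \ref{prop:extension}, it is bijective on $B$-points for all $B$
as in that proposition. So over $\C$ it is \'etale and bijective, and hence it
is an isomorphism. This means that $\pi_+$ is a monomorphism. The same
argument, applied to $A^\perp$, shows that $\pi_-$ is a monomorphism.

The stack $[\Omega/G]$ is smooth of dimension $63-45=18$, and so is $\cM_7$.
For $X=X_A$ and $i\geq2$, Akizuki--Nakano vanishing gives
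$H^i(T_X)=H^i(\Omega^2_X(-K_X))=0$. Hence $\cF$ is smooth at $X$, of dimension
$-\chi(T_X)=18$ by Lemma \ref{lem:Chern}. After base change to a smooth chart
of the target, $\pi_\pm$ is therefore injective on tangent spaces, which have
equal dimensions at smooth points of source and target. So it is \'etale, and
an \'etale monomorphism is an open immersion. The two images are determined by
their $\C$-points, which are given by Theorem \ref{thm:Mukai}.
\end{proof}

\section{The correspondence between a threefold and its dual curve}
\label{section:correspondence}

\subsection{The correspondence over the complex numbers}

Let $A\in\Omega(\C)$, and put $X:=X_A$ and $C:=C_A$. By Lemma
\ref{lem:duality}, the natural map $\cU_-\to V/\cU_+=\cU_+^\vee$ has constant
rank $3$ on $X\times C$. Its cokernel $\cE:=V/(\cU_++\cU_-)$ is thus a vector
bundle of rank $2$, dual to its kernel $\cU_+\cap\cU_-$. We obtain an exact
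sequence
\begin{equation}
\label{eq:E}
0\to\cE^\vee\to\cU_-\to\cU_+^\vee\to\cE\to0.
\end{equation}
The same construction applies to the total space of the family
$(X_A\times C_A)_{A\in\Omega}$, which is smooth over $\Q$.

Let $h$ and $t$ be the hyperplane classes of $X$ and $C$, so that $h^3t=144$.
Let $\eta$ be the K\"unneth component of $c_2(\cE)$ in
$H^3(X,\Q)\otimes H^1(C,\Q)$.

\begin{lem}
\label{lem:eta}
We have $c_1(\cE)=h+t$, $c_2(\cE)=\frac5{12}h^2+\frac7{12}ht+\eta$, and
$\eta^2=14$.
\end{lem}

\begin{proof}
Put $a:=c_1(\cE)$ and $b:=c_2(\cE)$. By \eqref{eq:E} and Lemma \ref{lem:Chern},
\[
(1+2h+2h^2+\tfrac76h^3)(1-a+b)=(1-2t)(1+a+b).
\]
The terms of degree $1$ and $3$ give $a=h+t$ and $ab=\frac5{12}h^3+h^2t$. The
class $b-\eta$ is a combination of $h^2$ and $ht$, and $h\eta=t\eta=0$. This
determines $b$.

The bundle $\cU_-/\cE^\vee$ has rank $3$. So the term of degree $4$ in its
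total Chern class $(1-2t)/(1-a+b)$ vanishes:
\begin{align*}
0&=a^4-3a^2b+b^2-2(ta^3-2tab)\\
 &=576-3\cdot204+(70+\eta^2)-2(144-2\cdot60)=\eta^2-14.\qedhere
\end{align*}
\end{proof}

The class $c_2(\cE)$ defines a morphism of Hodge structures of type $(1,1)$,
\[
\varphi\colon H^1(C,\Z)\to H^3(X,\Z)/\text{torsion},\qquad
u\mapsto\mathrm{pr}_{X*}(c_2(\cE)\cdot u),
\]
which depends only on $\eta$. We denote the two cup product pairings by
$(\ ,\ )_C$ and $(\ ,\ )_X$.

\begin{prop}
\label{prop:isometry}
The map $\varphi$ is bijective, and $(\varphi u,\varphi v)_X=-(u,v)_C$. It
induces an isomorphism $J_C\simeq J(X)$ of principally polarized abelian
varieties.
\end{prop}

\begin{proof}
As $A$ varies, $\varphi$ is a morphism of local systems on the connected
manifold $\Omega(\C)$. So it is enough to prove the identity for one $A$. Since
$\pi_-$ has open image, Theorem \ref{thm:classical} (1) lets us choose $A$ with
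$\NS(J_C)=\Z\Theta_C$.

The integral alternating form $(\varphi u,\varphi v)_X$ vanishes on
$H^{1,0}(C)$, because $\varphi$ maps this space to $H^{2,1}(X)$. It is
therefore a class in $\NS(J_C)$, and so it equals $n(u,v)_C$ for some $n\in\Z$.
Take a symplectic basis $e_1,\dots,e_7,e'_1,\dots,e'_7$ of $H^1(C,\Z)$ with
$(e_i,e'_i)_C=1$, and write
\[
\eta=\sum_{i=1}^7(\xi_i\,e_i+\xi'_i\,e'_i),\qquad\xi_i,\xi_i'\in H^3(X,\Q).
\]
Then $\varphi e'_i=\xi_i$ and $\varphi e_i=-\xi'_i$. Since classes of odd
degree anticommute,
\[
\eta^2=-2\sum_{i=1}^7(\xi_i,\xi'_i)_X
=-2\sum_{i=1}^7(\varphi e_i,\varphi e'_i)_X=-14n.
\]
Lemma \ref{lem:eta} gives $n=-1$, which proves the identity for all $A$.

Now let $A$ be arbitrary. Both lattices have rank $14$ by Lemma
\ref{lem:Chern}, and $(\ ,\ )_C$ is unimodular. Taking determinants in the
identity shows that $\varphi$ is bijective. The resulting isomorphism
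$J_C\simeq J(X)$ pulls back $\Theta_X$ to $\pm\Theta_C$, since both classes are
given, up to sign, by the cup product. The sign is $+$ because both are ample.
\end{proof}

\subsection{The correspondence over non-closed fields}

\begin{thm}
\label{thm:Torelli}
Let $k$ be a field of characteristic $0$, let $X\in\cF(k)$, and put
$C:=\Gamma(X)$.
\begin{enumerate}
\item For every prime $\ell$, there is a $\Gal(\overline k/k)$-equivariant
isomorphism
\[
H^1_{\et}(C_{\overline k},\Q_\ell)\simeq
H^3_{\et}(X_{\overline k},\Q_\ell(1)).
\]
\item There is an isomorphism $(J_C,\Theta_C)\simeq(\Ab^2_{X/k},\Theta_X)$ over
$k$.
\end{enumerate}
\end{thm}

\begin{proof}
The bundle $\cU_+(2)$ is the normal bundle of $\Sigma_+\subset\P(S_+)$, so the
action of $\Spin(V)$ on it factors through $G$. The same then holds for its
subbundle $\cE^\vee\otimes\cO_{\Sigma_+}(2)$ on the family
$(X_A\times C_A)_{A\in\Omega}$. Hence this subbundle descends to the family
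over $[\Omega/G]\simeq\cF$, and gives a vector bundle on $X\times_kC$. Let
$z\in\CH^2(X\times_kC)$ be its second Chern class. The formation of $z$
commutes with extension of $k$. For $k=\C$, the cohomology class of $z$ is
$c_2(\cE)-2hc_1(\cE)+4h^2$, so $z$ acts on $H^1(C,\Z)$ as $\varphi$.

The cycle $z$ defines a Galois-equivariant map between the two groups in (1).
It also defines a Galois-equivariant homomorphism
\[
J_C(\overline k)\to\Ab^2_{X/k}(\overline k),\qquad D\mapsto\psi(z_*D).
\]
By Theorem \ref{thm:Ab} (1) and the Albanese property of $J_C$, this comes from
a homomorphism of abelian varieties over $\overline k$. Being
Galois-equivariant, it is defined over $k$.

It remains to see that both maps are isomorphisms and that the second respects
the polarizations. These properties are insensitive to extension of $k$. Since
$X$ is defined over a finitely generated field, which embeds in $\C$, we may
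assume that $k=\C$. The first map is then $\varphi\otimes\Q_\ell$. The second
is the map $J_C\to J(X)$ induced by $\varphi$, by the compatibility of the
Abel--Jacobi map with correspondences (\cite[Theorem 12.17]{Voisin}). So
Proposition \ref{prop:isometry} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:introTorelli}. Together with
Theorem \ref{thm:classical} (2), it shows that $X$ is determined over $k$ by
$(\Ab^2_{X/k},\Theta_X)$.

\subsection{Proof of the cohomological Shafarevich conjecture}
\label{subsection:Shaf}

\begin{proof}[Proof of Theorem \ref{thm:introShaf}]
Inverting a non-zero element of $R$ can only enlarge $\Shaf(K,R)$, so we may
assume that $R$ is smooth over $\Z$. Let $X\in\Shaf(K,R)$ and $C:=\Gamma(X)$.
For a prime $\p$ of height $1$, choose $\ell\notin\p$ such that
$H^3_{\et}(X_{\overline K},\Q_\ell)$ is unramified at $\p$. Since $\Q_\ell(1)$
is unramified at $\p$, so is $H^1_{\et}(C_{\overline K},\Q_\ell)$, by Theorem
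\ref{thm:Torelli} (1). Thus $J_C$ has good reduction at $\p$ by Theorem
\ref{thm:classical} (3).

By Theorem \ref{thm:classical} (4), there are finitely many possibilities for
$(J_C,\Theta_C)$. This pair determines $C$ over $K$ by Theorem
\ref{thm:classical} (2), and $C$ determines $X$ over $K$ by Theorem
\ref{thm:stack}.
\end{proof}

\end{document}
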